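# A Polynomial Time Algorithm for Simultaneous Representation of a Fixed Number of Chordal Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G_1,\dots,G_k$ be chordal graphs whose vertex sets may overlap, with $n$ distinct vertices in total. The simultaneous representation problem asks for one subtree of a common host tree per vertex, such that every $G_i$ is the intersection graph of the subtrees of its vertices. It is known to be polynomial for $k=2$ and NP-complete when $k$ is part of the input. The case of constant $k\ge3$ has been open, even when all pairs of graphs share the same vertices. This paper solves the problem in $O(kn^{k+2})$ time for arbitrary overlaps. Under the Exponential Time Hypothesis, the exponent must be linear in $k$. In contrast, the corresponding problem is shown to be NP-complete for three interval graphs, five unit interval graphs, and seven proper interval graphs.

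## 1. Introduction

Suppose that $k$ graphs $G_1,\dots,G_k$ belong to a class of intersection graphs and have some vertices in common. A simultaneous representation consists of a representation of each graph, in which a shared vertex always receives the same object. Jampani and Lubiw [12] introduced this notion. It models, for instance, schedules that share events and overlap graphs of DNA fragments from related organisms.

We study chordal graphs, whose objects are subtrees of a tree, and the subclasses of interval, unit interval, and proper interval graphs. Most earlier work concerns the *sunflower case*, where every two input graphs have the same intersection. This case includes $k=2$.

For two interval graphs, Jampani and Lubiw [13] gave an $O(n^2\log n)$ time algorithm, which Bläsius and Rutter [3] improved to linear time. Rutter and Stumpf [16] obtained linear time for the whole sunflower case. Rutter et al. [15] solved the sunflower case for proper and unit interval graphs. With arbitrary overlaps, all three problems are NP-complete [6, 15], but these reductions use an unbounded number of graphs.

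For chordal graphs, Jampani and Lubiw [12] gave an $O(n^3)$ time algorithm for $k=2$. They also proved the sunflower case NP-complete when $k$ is part of the input. This leaves the complexity for constant $k\ge 3$, which the survey of Bläsius, Kobourov, and Rutter [2] records as open. We settle this problem with an $O(kn^{k+2})$ time algorithm that does not need the sunflower condition. We also prove that each of the three subclasses is NP-complete for a constant number of graphs. Table 1 compares these results with earlier ones. We do not determine the complexity for $k\in\{3,4\}$ unit interval graphs or for $k\in\{3,\dots,6\}$ proper interval graphs.

| | Sunflower, unbounded $k$ | Any overlaps, unbounded $k$ | Any overlaps, fixed $k$ |
|---|---|---|---|
| Chordal | NP-complete [12] | NP-complete [12] | $O(n^3)$ for $k=2$ [12]; $O(kn^{k+2})$ for every $k$ † |
| Interval | linear [16] | NP-complete [6] | NP-complete for $k\ge3$ † |
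| Unit interval | polynomial [15] | NP-complete [15] | NP-complete for $k\ge5$ † |
| Proper interval | linear [15] | NP-complete [15] | NP-complete for $k\ge7$ † |

*Table 1: Complexity of simultaneous representation. Entries marked † are proved here.*

The algorithm builds on the supertree method of Hoang and Sung [11]. They describe a subproblem by one position in each of $k$ input trees, and they keep a label only if every tree containing it agrees. We take maximal cliques as positions and apply their rule to vertices. The main step is to prove that the at most $n^k$ resulting vertex sets suffice to describe all nodes of the host tree. When the input graphs are edgeless color classes, this step corresponds to a known normal form for triangulating colored graphs [7, 14].

The recurrence of Hoang and Sung requires trees of bounded degree, which clique trees need not have. We therefore recurse on connected components, as in algorithms for treewidth [1] and hypertree width [10].

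Section 2 defines the problems. Section 3 contains the algorithm and a lower bound on its exponent. Section 4 treats interval graphs, and Section 5 treats unit and proper interval graphs.

## 2. Preliminary

Let $\mathcal G=\{G_1,\dots,G_k\}$ be a collection of nonempty graphs, and let $V_i$ be the vertex set of $G_i$. We write $G$ for their union, $V$ for its vertex set, and $n=|V|$. For $C\subseteq V$, the set $N(C)$ consists of the vertices outside $C$ that have a neighbor in $C$ in the graph $G$. We put $N[C]=C\cup N(C)$.

**Simultaneous Chordal Representation Problem:** Find a tree $T$ and a nonempty subtree $R(v)$ for every $v\in V$ such that, for every $i$ and all distinct $u,v\in V_i$,
$$R(u)\cap R(v)\neq\emptyset \iff uv\in E(G_i).$$
Nothing is required of two vertices that lie in no common $V_i$.

**Simultaneous Interval Representation Problem:** Find closed real intervals $R(v)=[\ell(v),r(v)]$ satisfying the same condition. In the *unit* version, all intervals have length one. In the *proper* version, $R(u)$ may not be a proper subset of $R(v)$ when $u$ and $v$ lie in a common $V_i$.

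If some pair is an edge of one input graph and a non-edge of another, no representation exists. So we assume that $G[V_i]=G_i$ for all $i$.

A *tree decomposition* of a graph assigns a possibly empty vertex set $B_t$, called a *bag*, to every node $t$ of a tree. Every edge must lie in a bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. Every clique then lies in a bag.

We use two standard facts [9]. Chordal graphs are exactly the intersection graphs of subtrees of a tree. A chordal graph on at most $n$ vertices has at most $n$ maximal cliques, and one can test chordality and list these cliques in $O(n^2)$ time.

A set $B\subseteq V$ is *admissible* if $B\cap V_i$ is a possibly empty clique of $G_i$ for every $i$. Subsets of admissible sets are admissible. A tree decomposition is admissible if all its bags are.

**Lemma 2.1.** *$\mathcal G$ has a simultaneous chordal representation if and only if $G$ has an admissible tree decomposition.*

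*Proof.* Relate subtrees and bags by $t\in R(v)\iff v\in B_t$. Adjacent vertices have intersecting subtrees exactly when every edge lies in a bag. Nonadjacent vertices of each $G_i$ have disjoint subtrees exactly when every bag is admissible. ∎

## 3. Algorithm for chordal graphs

Throughout this section, the graphs in $\mathcal G$ are chordal. We decide by dynamic programming whether $G$ has an admissible tree decomposition, and we recover one when it exists.

Enumerating admissible sets is too expensive, even if we keep only minimal separators. For example, join two private cliques of size $q$ by $q$ disjoint paths of length two, whose midpoints are shared. Choosing one end of each path, not always in the same clique, gives $2^q-2$ admissible minimal separators. We will instead enlarge the bags until they have short descriptions.

**Definition 3.1 (Clique tuple).** A *clique tuple* is a sequence $\mathcal K=(K_1,\dots,K_k)$ in which $K_i$ is a maximal clique of $G_i$. Two clique tuples are *neighbors* if they differ in exactly one coordinate. Define
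$$\Lambda(\mathcal K)=\{v\in V \mid v\notin V_i\setminus K_i \text{ for } i=1,\dots,k\}.$$

This is the function $\Lambda$ of Hoang and Sung [11], with cliques in place of the leaf sets of cut-subtrees. For instance, if $G_1$ is the path $abc$ and $G_2$ is the path $bcd$, then $\Lambda(\{a,b\},\{c,d\})=\{a,d\}$.

There are at most $n^k$ clique tuples. Each $\Lambda(\mathcal K)$ is admissible, since $\Lambda(\mathcal K)\cap V_i\subseteq K_i$. Lemmas 3.2 and 3.3 show that no other bags are needed.

**Lemma 3.2.** *Suppose that all bags of a tree decomposition of a nonempty graph $H$ are possibly empty cliques. Then the bags can be enlarged, without changing the tree, to give a tree decomposition whose bags are maximal cliques of $H$.*

*Proof.* Among all enlargements that are tree decompositions with clique bags, choose $(D_t)$ maximizing $\sum_t|D_t|$. Suppose that $D_t$ is properly contained in a clique. That clique lies in some bag $D_s$, so every bag on the path from $t$ to $s$ contains $D_t$.

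Let $t''$ be the first node on this path whose bag is larger than $D_t$, and let $t'$ be its predecessor. Then $D_{t'}\subsetneq D_{t''}$. Since the two nodes are adjacent, replacing $D_{t'}$ by $D_{t''}$ gives another tree decomposition with clique bags. This contradicts maximality. ∎

**Lemma 3.3.** *If $G$ has an admissible tree decomposition, then it has one with bags $\Lambda(\mathcal K(t))$, where the clique tuples $\mathcal K(t)$ of adjacent nodes are equal or neighbors.*

*Proof.* Let $(B_t)$ be admissible. For each $i$, the sets $B_t\cap V_i$ form a tree decomposition of $G_i$ with clique bags. Enlarge them by Lemma 3.2 to maximal cliques $K_i(t)$, and let $\mathcal K(t)=(K_1(t),\dots,K_k(t))$. Then $B_t\subseteq\Lambda(\mathcal K(t))$.

Subdivide each edge $st$ of the tree into $k$ edges. Assign tuples to the new nodes so that crossing the $i$-th edge changes coordinate $i$ from $K_i(s)$ to $K_i(t)$. For $v\in V_i$, the set
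$$R_i(v)=\{t\mid v\in K_i(t)\}$$
was a subtree before the subdivision. It remains one, because coordinate $i$ switches at most once along each subdivided edge.

By the definition of $\Lambda$,
$$\{t\mid v\in\Lambda(\mathcal K(t))\}=\bigcap_{i\,:\,v\in V_i}R_i(v).$$
This is an intersection of subtrees, so it is connected. At the original nodes, the new bags contain the old ones, so all vertices and edges are still covered. ∎

We now define the subproblems.

**Definition 3.4 (Block).** A *block* is the vertex set of a connected component of $G-\Lambda(\mathcal K)$ for some clique tuple $\mathcal K$.

**Definition 3.5 (Split).** A clique tuple $\mathcal K'$ *splits* a block $C$ if

1. $C$ is a component of $G-\Lambda(\mathcal K)$ for some neighbor $\mathcal K$ of $\mathcal K'$;
2. $N(C)\subseteq\Lambda(\mathcal K')$; and
3. $C\cap\Lambda(\mathcal K')\ne\emptyset$.

The components of $G[C\setminus\Lambda(\mathcal K')]$ are the *pieces* of the split.

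By condition 2, all neighbors of a piece lie in $\Lambda(\mathcal K')$. Each piece is therefore a component of $G-\Lambda(\mathcal K')$, and hence a block. By condition 3, it is smaller than $C$. So the following recurrence is well defined:
$$\mathtt{good}(C)=\bigvee_{\mathcal K'\text{ splits }C}\ \ \bigwedge_{C'\text{ a piece of this split}}\mathtt{good}(C').\tag{1}$$
An empty disjunction is false and an empty conjunction is true. Lemmas 3.6 and 3.7 relate (1) to our problem.

**Lemma 3.6.** *If all components of $G-\Lambda(\mathcal K)$ are good for some clique tuple $\mathcal K$, then $G$ has an admissible tree decomposition.*

*Proof.* We show by induction on $|C|$ that, for every good block $C$, the graph $G[N[C]]$ has an admissible rooted tree decomposition whose root bag contains $N(C)$.

Let $\mathcal K'$ split $C$ into good pieces. Take $B=\Lambda(\mathcal K')\cap N[C]$ as the root bag. It is admissible, and it contains $N(C)$ as well as $N(C')$ for every piece $C'$. Attach to it the roots of the decompositions of the graphs $G[N[C']]$.

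Every edge of $G[N[C]]$ lies in $B$ or has an end in a piece, so it is covered. A vertex of a piece occurs only in the decomposition of that piece. A vertex of $B$ occurs in the decomposition of a piece $C'$ only if it belongs to $N(C')$, and then it is in the root bag of that decomposition. Thus the occurrences of every vertex are connected, which completes the induction.

The same construction, with root bag $\Lambda(\mathcal K)$ and the components of $G-\Lambda(\mathcal K)$ as pieces, gives a decomposition of $G$. ∎

**Lemma 3.7.** *If $G$ has an admissible tree decomposition, then all components of $G-\Lambda(\mathcal K)$ are good for some clique tuple $\mathcal K$.*

*Proof.* Take the decomposition $B_t=\Lambda(\mathcal K(t))$ from Lemma 3.3 and root it anywhere. We claim that a component $C$ of $G-B_t$ is good whenever its vertices occur only at proper descendants of $t$. At the root, this claim gives the lemma. We use induction on the height of $t$; the claim is vacuous at a leaf.

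Since $C$ is connected, the nodes whose bags meet $C$ form a subtree. This subtree avoids $t$, so it lies in the subtree rooted at a single child $s$ of $t$. Every vertex of $N(C)$ belongs to $B_t$ and shares some bag with a vertex of $C$. Hence $N(C)\subseteq B_s$.

**Case 1:** $C\cap B_s=\emptyset$. Then $C$ is a component of $G-B_s$ and occurs only at proper descendants of $s$. It is good by induction.

**Case 2:** $C\cap B_s\ne\emptyset$. Then $\mathcal K(s)\neq\mathcal K(t)$, so these tuples are neighbors and $\mathcal K(s)$ splits $C$. Each piece is a component of $G-B_s$ that occurs only at proper descendants of $s$. The pieces are good by induction, and $C$ is good by (1). ∎

Combining these lemmas with Lemma 2.1 gives the following characterization.

**Theorem 3.8.** *$\mathcal G$ has a simultaneous chordal representation if and only if there is a clique tuple $\mathcal K$ such that every component of $G-\Lambda(\mathcal K)$ is good.*

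The algorithm lists all blocks and splits, evaluates (1) in increasing order of block size, and then applies Theorem 3.8.

**Theorem 3.9.** *Given $k$ chordal graphs with arbitrary overlaps, we can construct a simultaneous chordal representation, or report that none exists, in $O(kn^{k+2})$ time.*

*Proof.* For each clique tuple $\mathcal K$, compute $\Lambda(\mathcal K)$, the components of $G-\Lambda(\mathcal K)$, and their neighborhoods. Insert the characteristic vectors of the components into a binary trie, so that equal blocks receive the same identifier. This takes $O(kn+n^2)$ time per tuple.

There are at most $kn^{k+1}$ ordered pairs $(\mathcal K,\mathcal K')$ of neighbors. If such a pair differs in coordinate $i$, then $\Lambda(\mathcal K')\setminus\Lambda(\mathcal K)\subseteq K'_i$. This difference is a clique, so it meets at most one component $C$ of $G-\Lambda(\mathcal K)$. Hence each pair yields at most one split. From the stored data, we find $C$, test $N(C)\subseteq\Lambda(\mathcal K')$, and list the pieces in $O(n)$ time. Evaluating (1) also costs $O(n)$ per split.

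Store one successful split for each good block. The construction in Lemma 3.6 uses at most $n$ splits, since each removes a new vertex from its block. Lemma 2.1 converts the resulting decomposition into a representation. ∎

The exponent cannot be made sublinear in $k$ under the Exponential Time Hypothesis (ETH). In *Triangulating Colored Graphs*, we are given a properly $k$-colored graph $H$ and ask for a properly colored chordal supergraph on the same vertices. De Vlas [7] proved that, under ETH, this problem has no $f(k)|H|^{o(k)}$ time algorithm for any computable $f$. The bound transfers through the reduction behind the NP-hardness result of [12], which we include for completeness.

**Corollary 3.10.** *Under ETH, simultaneous chordal representation has no $f(k)n^{o(k)}$ time algorithm for any computable $f$, even in the sunflower case.*

*Proof.* For each edge $e=uv$ of $H$, create two vertices $x_e,y_e$, each adjacent to exactly $u$ and $v$. Let $G_i$ be induced by all new vertices together with the vertices of color $i$. These graphs are forests and form a sunflower.

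Adding the new vertices to a properly colored chordal supergraph of $H$ preserves chordality, since each is attached to a clique. The result contains every $G_i$ as an induced subgraph, so it gives a simultaneous representation.

Conversely, the intersection graph of all subtrees in a simultaneous representation is chordal. In the cycle $u,x_e,v,y_e$, the chord $x_ey_e$ is forbidden, so $uv$ is present. Its restriction to $V(H)$ is therefore a properly colored chordal supergraph of $H$. ∎

## 4. Hardness for interval graphs

Lemma 3.6 places different components on different branches of the host tree. On a line, the components compete for space. This section uses that competition to prove hardness for three graphs.

We reduce from *Unary Bin Packing*, which is NP-complete [8]. Given positive integer item sizes, a capacity $B$, and a number $m$, all in unary, it asks whether the items fit into $m$ bins of capacity $B$. After scaling, all sizes and $B$ are multiples of $3$. Related packing arguments with cyclically colored paths were used by Bodlaender and de Fluiter [4] for interval completion of four-colored graphs; see also the chains in [5, 7]. Item 4 below adapts a gadget of Bok and Jedličková [6].

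**Definition 4.1 (Packing instance).** We construct a graph $G$ in which every vertex has one or more colors from $\mathbb Z_3$. The input graph $G_c$ is induced by the vertices having color $c$.

1. There are *walls* $w_0,\dots,w_m$, each with all three colors.
2. Each bin $b$ has a *frame*, which is a path $z_0f_1z_1\cdots f_{B+1}z_{B+1}$ with $z_0=w_{b-1}$ and $z_{B+1}=w_b$. Its other vertices are new. The vertex $f_t$ has color $t$. For $1\le t\le B$, the vertex $z_t$ has colors $t$ and $t+1$.
3. Each item of size $a$ has a new path $y_0p_1y_1\cdots p_ay_a$. The vertex $p_t$ has color $t+2$, and $y_t$ has colors $t+2$ and $t$.
4. Three further vertices $h,e,e'$ have color $0$. The only neighbor of $e$ is $w_0$, and the only neighbor of $e'$ is $w_m$. The vertex $h$ is adjacent to every vertex of color $0$ from items 1–3.

The graphs $G_1$ and $G_2$ are disjoint unions of paths. The graph $G_0$ consists of the path $ew_0hw_me'$ and further disjoint paths that are completely joined to $h$. All three are interval graphs. In a simultaneous representation, two vertices sharing a color must have intersecting intervals exactly when they are adjacent in $G$.

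**Lemma 4.2.** *If the items can be packed, then $G_0,G_1,G_2$ have a simultaneous interval representation.*

*Proof.* For bin $b$, use coordinates with origin at $(b-1)(B+2)$. Put
$$R(w_{b-1})=[-1,0],\qquad R(w_b)=[B+1,B+2],\qquad R(f_t)=[t-1,t],$$
and put $R(z_t)=\{t\}$ for $1\le t\le B$.

Order the items in this bin. If an item of size $a$ is preceded by items of total size $o$, put
$$R(y_0)=\{o+\tfrac23\},\qquad R(y_t)=\{o+t+\tfrac13\}\quad(1\le t\le a).$$
Let $R(p_t)$ run from $R(y_{t-1})$ to $R(y_t)$.

Different items are disjoint and avoid the walls. Within a frame or an item, the only intersecting nonadjacent pairs are $f_t,f_{t+1}$ and $p_t,p_{t+1}$, which share no color.

The frame vertices of color $c$, other than walls, lie in $\bigcup_{t\equiv c}[t-1,t]$. Since $o\equiv0\pmod 3$, the item vertices of color $c$ lie in $\bigcup_{t\equiv c}(t,t+2)$. These two sets are disjoint.

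Finally, let $R(h)$ join the midpoints of $R(w_0)$ and $R(w_m)$. Represent $e$ and $e'$ by the outer endpoints of these two walls. If intervals of positive length are desired, enlarge all intervals slightly. ∎

**Lemma 4.3.** *If $G_0,G_1,G_2$ have a simultaneous interval representation, then the items can be packed.*

*Proof.* The interval $R(w_0)$ meets the disjoint intervals $R(h)$ and $R(e)$, so it contains an endpoint of $R(h)$. So does $R(w_m)$, and these endpoints differ because the walls are disjoint.

The intervals of one item have a connected union $U$. It avoids all walls, and it meets $R(h)$ because $y_0$ has color $0$. Hence $R(w_0)$ and $R(w_m)$ lie on opposite sides of $U$. The same then holds for $R(w_{b-1})$ and $R(w_b)$ for some $b$. Assign the item to such a bin $b$.

We claim that each interval $R(p_t)$ of the item contains $R(z_s)$ for some $1\le s\le B$ in frame $b$. The intervals of $y_{t-1}$ and $y_t$ are disjoint, and the gap $J$ between them is contained in $R(p_t)$. Every $z_s$ has at least two colors, so it shares a color with each of $y_{t-1}$ and $y_t$. Its interval therefore lies to the left of both, inside $J$, or to the right of both.

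The intervals of $z_0$ and $z_{B+1}$ lie on opposite sides. If no $R(z_s)$ lay in $J$, some $R(f_s)$ would meet both $R(y_{t-1})$ and $R(y_t)$. This is impossible, since $y_{t-1}$ and $y_t$ together have all three colors and are not adjacent to $f_s$. The claim follows.

If $R(z_s)\subseteq R(p_t)$, then $p_t$ has the unique color missing from $z_s$. Distinct $p$-vertices of the same color have disjoint intervals, even when they belong to different items. So each of $z_1,\dots,z_B$ serves at most one $p$-vertex. The items assigned to bin $b$ thus have total size at most $B$. ∎

**Theorem 4.4.** *Simultaneous interval representation is NP-complete for every fixed $k\ge3$.*

*Proof.* The order of the endpoints is a certificate. Lemmas 4.2 and 4.3 give hardness for $k=3$. For larger $k$, add graphs consisting of one new vertex each. ∎

## 5. Hardness for unit and proper interval graphs

The vertex $h$ of the previous section is not available in a proper interval graph. This section gives a different reduction, from 3SAT [8], that covers both remaining classes. Each clause is enforced by the obstruction that Rutter et al. [15] call a chain–bar conflict: a path cannot span a sequence of equally many disjoint unit intervals.

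Let $\varphi$ have $m\ge2$ clauses. Each clause has three literals on distinct variables, listed in increasing order of variable index. The *occurrence* $(j,s)$ is the $s$-th literal of clause $j$, for $s\in\{1,2,3\}$. A *conflict* is a pair of occurrences of complementary literals.

Sort the conflicts by their variable, and give them the *times* $4,8,12,\dots$ in this order. Let $\tau$ be one more than four times the number of conflicts.

**Definition 5.1 (Formula instance).** Create *track vertices* $x^t_{j,s}$ for $1\le j\le m$, $s\in\mathbb Z_3$, and times $0\le t\le\tau$. For a conflict at time $t$ between $(j,s)$ and $(j',s')$, where $j<j'$, create two new vertices $u,v$ and write
$$p=x^t_{j,s-1},\qquad q=x^{t+1}_{j,s},\qquad p'=x^t_{j',s'-1},\qquad q'=x^{t+1}_{j',s'}.$$
The input graphs are as follows.

- For $s=0,1,2$, the graph $G_s$ contains all vertices $x^t_{j,s}$. Vertices of equal time are adjacent. In addition, $x^t_{j,s}$ is adjacent to $x^{t+1}_{i,s}$ if $i<j$, or if $i=j$ and $s\ne0$. There are no other edges.
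- The graph $G_3$ has one component per conflict. It has vertices $u,v,p',q$ and all edges except $uv$.
- The graph $G_4$ has one component per conflict, namely the path $p\,u\,q'$.
- The graphs $G_5$ and $G_6$ contain the track vertices of even and odd time, respectively. Two vertices are adjacent exactly when their times agree.

These graphs agree on shared pairs. Clearly $G_3$ and $G_4$ are unit interval graphs. The next proof represents the other five by unit intervals, and that part of it does not depend on satisfiability.

**Lemma 5.2.** *If $\varphi$ is satisfiable, then $G_0,\dots,G_6$ have a simultaneous unit interval representation.*

*Proof.* Each vertex will receive an interval $[t+\alpha,t+\alpha+1]$ with an integer time $t$ and a *phase* $\alpha\in(0,\frac1{10})$. Intervals of equal time intersect. Intervals whose times differ by at least two are disjoint. For consecutive times, they intersect exactly when the later one has phase at most that of the earlier one.

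Choose a true occurrence $(j,\sigma_j)$ in each clause. With second indices taken modulo $3$, set
$$o_{j,\sigma_j}=2,\qquad o_{j,\sigma_j+1}=1,\qquad o_{j,\sigma_j+2}=0.$$
Give $x^t_{j,s}$ time $t$ and phase
$$\frac{5j+o_{j,s}+\theta}{100m},\qquad\text{where }\ \theta=\begin{cases}t/(2\tau)&\text{if }s=0,\\ 0&\text{otherwise.}\end{cases}$$
All phases of clause $j$ are smaller than all phases of clause $j+1$. For fixed $j$ and $s$, the phase strictly increases with time if $s=0$ and is constant otherwise. Hence $G_0,G_1,G_2,G_5,G_6$ are represented correctly.

Consider a conflict at time $t$. Since $j<j'$, the intervals of $p'$ and $q$ intersect, and those of $p$ and $q'$ do not. At least one of the two occurrences was not chosen.

**Case 1:** $(j,s)$ was not chosen. Then $q$ has a smaller phase than $p$. Give $v$ time $t$ and the phase of $q$. Give $u$ time $t+1$ and the phase of $p$.

**Case 2:** $(j,s)$ was chosen, so $(j',s')$ was not. Then $q'$ has a smaller phase than $p'$. Give $u$ time $t$ and the phase of $q'$. Give $v$ time $t+1$ and the phase of $p'$.

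In both cases, $R(u)$ and $R(v)$ are disjoint. Moreover, $R(u)$ meets the intervals of $p,q,p',q'$, and $R(v)$ meets those of $p'$ and $q$. Vertices of different conflicts have times differing by at least three. Thus $G_3$ and $G_4$ are also represented correctly. ∎

**Lemma 5.3.** *If $G_0,\dots,G_4$ have a simultaneous unit interval representation, or $G_0,\dots,G_6$ have a simultaneous proper interval representation, then $\varphi$ is satisfiable.*

*Proof.* List the vertices $x^t_{j,0}$ of $G_0$ as $y_1,y_2,\dots$ in lexicographic order of $(t,j)$. Two of them are adjacent exactly when their indices differ by less than $m$. After reflecting the representation if necessary, $R(y_1)$ lies to the left of $R(y_{m+1})$.

Suppose that $R(y_i)$ lies to the left of $R(y_{i+m})$. The interval $R(y_{i+m+1})$ meets $R(y_{i+m})$ and avoids $R(y_i)$, so it lies to the right of $R(y_i)$. The interval $R(y_{i+1})$ meets $R(y_i)$ and avoids $R(y_{i+m+1})$, so it lies to the left of $R(y_{i+m+1})$. By induction,
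$$r(x^t_{j,0})<\ell(x^{t+1}_{j,0})\qquad\text{for all $j$ and all $t<\tau$}.\tag{2}$$

Also, any two track vertices $x,x'$ of equal time satisfy
$$\ell(x)<\ell(x')\ \Longrightarrow\ r(x)<r(x').\tag{3}$$
This is immediate for unit intervals. In the proper case, it holds because both vertices belong to $G_5$ or both belong to $G_6$.

Call an occurrence $(j,s)$ *blocked* if it takes part in a conflict at some time $t$ with
$$\ell(x^{t+1}_{j,s})\le r(x^t_{j,s-1}).$$
Every conflict has a blocked occurrence. Indeed, its intervals $R(u)$ and $R(v)$ are disjoint. If $R(v)$ is on the left, then $\ell(q)\le r(v)<\ell(u)\le r(p)$. Otherwise, $\ell(q')\le r(u)<\ell(v)\le r(p')$.

Suppose that $(j,1),(j,2),(j,3)$ are all blocked, at times $t_1,t_2,t_3$. The ordering of literals and conflicts gives $t_1<t_2<t_3$. Write $a^t=x^t_{j,0}$, and define
$$w^t=\begin{cases}a^t&\text{if }t=t_1\text{ or }t=t_3+1,\\ x^t_{j,1}&\text{if }t_1<t\le t_2,\\ x^t_{j,2}&\text{if }t_2<t\le t_3.\end{cases}$$
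Then $\ell(w^{t+1})\le r(w^t)$ for $t_1\le t\le t_3$. At $t_1,t_2,t_3$ this is the blocking condition, and at other times it follows from an edge of $G_1$ or $G_2$.

Whenever $r(w^t)\le r(a^t)$, inequality (2) gives $\ell(w^{t+1})<\ell(a^{t+1})$, and (3) gives $r(w^{t+1})<r(a^{t+1})$. Starting from $w^{t_1}=a^{t_1}$, we obtain $r(w^{t_3+1})<r(a^{t_3+1})$. This contradicts $w^{t_3+1}=a^{t_3+1}$.

Every clause therefore has an unblocked occurrence, and no two unblocked occurrences are complementary. Making all unblocked occurrences true satisfies $\varphi$. ∎

**Theorem 5.4.** *Simultaneous unit interval representation is NP-complete for every fixed $k\ge5$. Simultaneous proper interval representation is NP-complete for every fixed $k\ge7$.*

*Proof.* In the proper case, the order of the endpoints is a certificate. In the unit case, a certificate is a unit interval graph on $V$ containing every $G_i$ as an induced subgraph, which can be checked in polynomial time [9].

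The construction has polynomial size, and every unit representation is proper. Lemmas 5.2 and 5.3 therefore give hardness for five and seven graphs, respectively. Larger values of $k$ follow by adding one-vertex graphs. ∎
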